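\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathrm{M}}
\newcommand\A{\mathrm{A}}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\ind[1]{1_{#1}}
\DeclareMathOperator\var{var}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Variation of the local centered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\M_\delta\) be the one-dimensional centered Hardy--Littlewood maximal operator with radii bounded by a \(1\)-Lipschitz function \(\delta\).
We prove \(\var\M_\delta f\leq\var f\) for characteristic functions and for step functions with gaps.
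Both the constant in this bound and the Lipschitz constant are optimal.
For the usual local and global operators and continuous piecewise polynomial \(f\), we prove the bound up to explicit terms at the jumps of the optimal radius.
The conjecture that it holds for all \(f\) remains open.
We show that this conjecture is equivalent to its strengthening by Hagelstein, Kosz and Stempak, and to the contractivity of the maximal operator for all \(L^p\)-norms of the derivative.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{%
2020 \textit{Mathematics Subject Classification.} 42B25, 26A45.\\
\textit{Key words and phrases.} Centered maximal function, variation, sharp constant.}%
\addtocounter{footnote}{-1}%
\endgroup

\section*{Introduction}

For a locally integrable function \(f\) on the real line, the centered Hardy--Littlewood maximal function is
\[\M f(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f|.\]
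If only the radii \(r\leq\delta(x)\) are admitted, for a given function \(\delta\), we write \(\M_\delta f(x)\).
A constant \(\delta\) gives the truncated maximal operator.
The distance to the complement of an open interval \(\Omega\) gives the local maximal operator \(\M_\Omega\).

Kinnunen \cite{Kin} showed that \(\M\) is bounded on \(W^{1,p}\) for \(p>1\), and Haj\l{}asz and Onninen \cite{HO} asked about the gradient bound at \(p=1\).
For the uncentered operator on the line this bound is due to Tanaka \cite{Tan}.
Its best constant is \(1\) by Aldaz and P\'erez L\'azaro \cite{AP}, and the best constants for \(1<p<\infty\) were found by Liao, Madrid and Palsson \cite{LMP}.
For the centered operator Kurka \cite{Kur} proved \(\var\M f\leq240004\var f\), and he noted that his argument also bounds \(\var\M_\delta f\) when \(\delta\) is \(1\)-Lipschitz.
For recent endpoint bounds in higher dimensions see \cite{OAI,Lon}.

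It is conjectured that
\begin{equation}\label{eq_conj}
\var\M f\leq\var f
\end{equation}
for every \(f\) of bounded variation, see \cite{BCHP,Kur} and, for the present status, \cite{CW}.
The difficulty is that the centered maximal function can have local maxima at points where it lies strictly above \(f\).
Bilz and Weigt \cite{BW} proved \eqref{eq_conj} for those \(f\geq0\) that satisfy \(f=0\) or \(f=\M f\) almost everywhere, in particular for characteristic functions.
Carneiro and Weigt \cite{CW} extended the case of characteristic functions to other kernels.
Hagelstein, Kosz and Stempak \cite{HKS} treated step functions in which zero and nonzero values alternate, and proposed a stronger form of the conjecture.
All three arguments compare an average with an average at a larger radius, which a local operator may not admit.
In \cite[Section~4]{HKS} it is pointed out that the method there breaks down as soon as two bumps are placed on a high plateau.
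By Lemma~\ref{lem_plateau} below this is precisely the local problem.

In this paper we determine the best constant for the local problem for characteristic functions.
For every \(1\)-Lipschitz \(\delta\) we prove
\[\var\M_\delta\ind E\leq\var\ind E.\]
The same holds for step functions with gaps, see Theorem~\ref{theo_step}.
For any larger Lipschitz constant the left hand side can be infinite.

We do not prove \eqref{eq_conj} for general functions, but we obtain two results towards it.
Theorem~\ref{theo_jumps} shows, for a class of functions that suffices to test the conjecture, that a failure could only come from jumps of the optimal radius.
It gives \eqref{eq_conj} whenever the optimal radius is continuous, however fast it changes.
Theorem~\ref{theo_equivalent} shows that the conjecture from \cite{HKS} is in fact equivalent to \eqref{eq_conj}.
So is the family of bounds \(\|(\M f)'\|_p\leq\|f'\|_p\), \(1<p<\infty\).

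\section{Preliminaries and main results}\label{sec_preliminaries}

Throughout, \(\Omega\subset\R\) is an open interval.
The variation of \(f:\Omega\to\R\) is
\[\var_\Omega f=\sup\Bigl\{\sum_{i=1}^n|f(x_i)-f(x_{i-1})|:x_0<\ldots<x_n\text{ in }\Omega\Bigr\},\]
and \(\var f=\var_\R f\).
It is lower semicontinuous with respect to pointwise convergence.
We use the following one-dimensional case of the area formula.

\begin{lem}[Section~3.3 in \cite{EG}]\label{lem_area}
Let \(H:\Omega\to\R\) be locally Lipschitz. Then
\[\int_\Omega|H'|=\int_\R\#\{x\in\Omega:H(x)=\lambda\}\intd\lambda.\]
\end{lem}

We call \(\delta:\Omega\to(0,\infty)\) a \emph{truncation} if it is \(1\)-Lipschitz and \(\delta(x)\leq\dist(x,\R\setminus\Omega)\).
If \(\Omega=\R\) we also allow \(\delta=\infty\).
For a positive number or function \(\rho\) denote
\[\A_\rho f(x)=\frac12\int_{-1}^1f(x+t\rho(x))\intd t,\]
so that \(\M_\delta f(x)\) is the supremum of \(\A_r|f|(x)\) over the finite radii \(0<r\leq\delta(x)\).
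This function is lower semicontinuous.

A \emph{step function with gaps} is a function
\[f=c+\sum_{k=1}^nh_k\ind{J_k}\]
on \(\Omega\), where \(c\geq0\), \(h_k>0\), and \(J_1,\ldots,J_n\subset\Omega\) are open intervals with disjoint closures.

\begin{theo}\label{theo_step}
Let \(\delta\) be a truncation on \(\Omega\).
Let \(f\) be a step function with gaps or a characteristic function of bounded variation.
Then
\[\var_\Omega\M_\delta f\leq\var_\Omega f.\]
\end{theo}

Equality holds for \(\Omega=\R\) and \(f=\ind{(0,1)}\).
The theorem covers the example from \cite[Section~4]{HKS} as follows.

\begin{cor}\label{cor_plateau}
Let \(\Omega\) be bounded, let \(f\) be as in Theorem~\ref{theo_step} and let \(h\geq\sup f\).
Then \(F=(f+h)\ind\Omega\) satisfies \(\var\M F\leq\var F\).
\end{cor}

For the next result let \(\Omega\) be bounded or \(\Omega=\R\), with \(\M_\R=\M\).
Let \(f:\overline\Omega\to[0,\infty)\) be continuous and piecewise polynomial with finitely many pieces.
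If \(\Omega=\R\), assume also that \(f\) is nonzero and has compact support.
We call such a function \emph{elementary}.
Denote \(u(x,s)=\A_sf(x)\), \(u(x,0)=f(x)\), and
\begin{equation}\label{eq_alphabeta}
\alpha(x,s)=\frac{u(x,s)-f(x-s)}s,\qquad\beta(x,s)=\frac{f(x+s)-u(x,s)}s.
\end{equation}
A radius \(0\leq s\leq\dist(x,\R\setminus\Omega)\) is \emph{optimal} at \(x\) if \(u(x,s)=\M_\Omega f(x)\).
Let \(r(x)\) be the smallest optimal radius.
We will see that \(r\) has one-sided limits \(r(y\pm)\) everywhere and that the set \(Y\) of its discontinuities is finite.
The letter \(\Phi\) always denotes a convex function \(\Phi:\R\to[0,\infty)\) with \(\Phi(0)=0\).

\begin{theo}\label{theo_jumps}
Let \(f\) be elementary. Then
\begin{equation}\label{eq_jumps}
\int_\Omega\Phi((\M_\Omega f)')\leq\int_\Omega\Phi(f')-\frac12\sum_{y\in Y}\int_{r(y-)}^{r(y+)}\bigl(\Phi(\beta(y,s))-\Phi(\alpha(y,s))\bigr)\intd s.
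\end{equation}
Furthermore, the following holds.
\begin{enumerate}
\item\label{it_connected}
If at each \(y\in Y\) the optimal radii form an interval, then \(\int_\Omega\Phi((\M_\Omega f)')\leq\int_\Omega\Phi(f')\) for all \(\Phi\).
This includes the case that \(r\) is continuous.
\item\label{it_monotone}
Assume that \(f\) is nondecreasing on \([y-r(y+),y-r(y-)]\) whenever \(r(y-)<r(y+)\), and nonincreasing on \([y+r(y+),y+r(y-)]\) whenever \(r(y-)>r(y+)\).
Then \(\var_\Omega\M_\Omega f\leq\var_\Omega f\).
\end{enumerate}
\end{theo}

At a jump of the radius, one endpoint of the optimal interval moves to the right and the other one to the left.
The assumption in \ref{it_monotone} concerns only the segment crossed by the latter.

\begin{theo}\label{theo_equivalent}
The following statements are equivalent.
\begin{enumerate}
\item\label{it_kurka}
Every \(f\) of bounded variation on \(\R\) satisfies \(\var\M f\leq\var f\).
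\item\label{it_convex}
For every bounded \(\Omega\), every Lipschitz function \(f:\Omega\to[0,\infty)\) and every \(\Phi\) we have
\[\int_\Omega\Phi((\M_\Omega f)')\leq\int_\Omega\Phi(f').\]
\item\label{it_lp}
For every \(1<p<\infty\) and \(f\in W^{1,p}(\R)\) we have \(\|(\M f)'\|_p\leq\|f'\|_p\).
\item\label{it_hks}
Every \(f\) of bounded variation on \(\R\) satisfies
\[\var\M f\leq\var f-\tfrac12\bigl||f(\infty)|-|f(-\infty)|\bigr|.\]
\end{enumerate}
\end{theo}

Statement \ref{it_hks} is Conjecture~1 in \cite{HKS}.

We derive Theorem~\ref{theo_step} from a bound for arbitrary nonnegative step functions.

\begin{pro}\label{pro_step}
Let \(\Omega\) be bounded and let \(\delta\) be a truncation on \(\Omega\).
Let \(J_1,\ldots,J_n\subset\Omega\) be disjoint open intervals and \(h_1,\ldots,h_n\geq0\).
Then
\[\var_\Omega\M_\delta\Bigl(\sum_kh_k\ind{J_k}\Bigr)\leq\sum_kh_k\var_\Omega\ind{J_k}.\]
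\end{pro}

\begin{proof}[Proof of Theorem~\ref{theo_step}]
A characteristic function of bounded variation becomes a step function with gaps after changing finitely many values, and this does not increase its variation.
So let \(f=c+\sum_kh_k\ind{J_k}\) be a step function with gaps.
Since \(\M_\delta f=c+\M_\delta(f-c)\) we may assume \(c=0\).

The function \(\delta_R(x)=\min\{\delta(x),R-|x|\}\) is a truncation on \(\Omega_R=\Omega\cap(-R,R)\).
By Proposition~\ref{pro_step}, and because the closures of the \(J_k\) are disjoint,
\[\var_{\Omega_R}\M_{\delta_R}f\leq\sum_kh_k\var_\Omega\ind{J_k}=\var_\Omega f.\]
As \(R\to\infty\) we have \(\M_{\delta_R}f\to\M_\delta f\) pointwise, and the result follows.
\end{proof}

Section~\ref{sec_tools} contains two general lemmas and the proof of Corollary~\ref{cor_plateau}.
We prove Proposition~\ref{pro_step} in Section~\ref{sec_step}, Theorem~\ref{theo_jumps} in Section~\ref{sec_jumps} and Theorem~\ref{theo_equivalent} in Section~\ref{sec_equivalent}.

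\section{Tools for local maximal operators}\label{sec_tools}

The first lemma lets us replace a maximal function by a smaller function, provided that no component of a superlevel set is lost.

\begin{lem}\label{lem_comparison}
Let \(N:\Omega\to\R\) be lower semicontinuous and let \(H\leq N\) be locally Lipschitz.
Assume that for every \(\lambda\), each connected component of \(\{N>\lambda\}\) meets \(\{H>\lambda\}\).
Then
\[\var_\Omega N\leq\int_\Omega|H'|.\]
\end{lem}

\begin{proof}
Fix \(x_0<\ldots<x_n\).
For \(\lambda\notin\{N(x_0),\ldots,N(x_n)\}\) let \(m(\lambda)\) be the number of sign changes of the sequence \(N(x_i)-\lambda\).
Then
\[\sum_i|N(x_i)-N(x_{i-1})|=\int_\R m(\lambda)\intd\lambda.\]
For each component \(U\) of \(\{N>\lambda\}\) choose \(z_U\in U\) with \(H(z_U)>\lambda\).
Set \(z_i=z_U\) if \(x_i\in U\), and \(z_i=x_i\) if \(N(x_i)<\lambda\).
Then \(z_0\leq\ldots\leq z_n\), and \(H(z_i)-\lambda\) has the same strict sign as \(N(x_i)-\lambda\).
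Hence \(H\) takes the value \(\lambda\) at least \(m(\lambda)\) times, and Lemma~\ref{lem_area} finishes the proof.
\end{proof}

The second lemma realizes the local operator inside the global one.

\begin{lem}\label{lem_plateau}
Let \(\Omega=(P,Q)\) be bounded, let \(f:\Omega\to[0,\infty)\) have bounded variation and let \(h\geq\sup f\).
Then \(F=(f+h)\ind\Omega\) satisfies
\[\var\M F-\var F=\var_\Omega\M_\Omega f-\var_\Omega f.\]
\end{lem}

\begin{proof}
Let \(x\in\Omega\), \(\rho=\dist(x,\R\setminus\Omega)\), and \(I=(x-s,x+s)\) with \(s>\rho\).
Then \(|I\setminus\Omega|\geq s-\rho\), and the part of \(I\cap\Omega\) outside \((x-\rho,x+\rho)\) has length at most \(s-\rho\).
Therefore
\[\int_I(F-h)\leq2\rho\,\M_\Omega f(x)+(s-\rho)(\sup f-h)\leq2s\,\M_\Omega f(x).\]
This shows \(\M F=h+\M_\Omega f\) on \(\Omega\).

Let \(x<x'\leq P\).
If an interval centered at \(x\) meets \(\Omega\), then the interval centered at \(x'\) with the same right endpoint is shorter and carries the same integral of \(F\).
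So \(\M F\) is nondecreasing on \((-\infty,P]\).
It tends to \(0\) at \(-\infty\), and \(\M F(P)\leq\frac12\sup F\leq h\).
Moreover \(\M_\Omega f(P+)=f(P+)\).
The symmetric statements hold at \(Q\).
Thus
\[\var\M F=2h+f(P+)+f(Q-)+\var_\Omega\M_\Omega f,\]
while \(\var F=2h+f(P+)+f(Q-)+\var_\Omega f\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_plateau}]
Combine Theorem~\ref{theo_step} with Lemma~\ref{lem_plateau}.
\end{proof}

\section{Step functions}\label{sec_step}

In this section we prove Proposition~\ref{pro_step}, so \(\Omega\) is bounded.
For an interval \(J=(p,q)\subset\Omega\) define on \(\Omega\) the functions
\[\rho_J(x)=\min\bigl\{\delta(x),\max\{x-p,q-x\}\bigr\},\qquad T_J=\A_{\rho_J}\ind J.\]
The radius \(\rho_J(x)\) is the smallest one that covers \(J\) if that radius is admitted, and the largest admitted one otherwise.
It is positive and \(1\)-Lipschitz, so \(T_J\) is locally Lipschitz.

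Without the truncation, the functions \(T_J\) and the idea of charging the variation to them one step at a time are from \cite{HKS}, which follows Madrid \cite{Mad}.
Our main observation is Lemma~\ref{lem_derivative}: the truncated function \(T_J\) still dominates the contribution of \(J\), even where the averaging interval is forced to cut through \(J\).

\begin{lem}\label{lem_budget}
We have \(\int_\Omega|T_J'|\leq\var_\Omega\ind J\).
\end{lem}

\begin{proof}
For \(x\leq(p+q)/2\) we have \(x+\rho_J(x)\leq q\), and so
\[T_J(x)=\frac12\int_{-1}^1\ind{(p,\infty)}(x+t\rho_J(x))\intd t.\]
For \(|t|\leq1\) the map \(x\mapsto x+t\rho_J(x)\) is nondecreasing.
Hence to the left of the center of \(J\) the function \(T_J\) is nondecreasing with values in \([0,1]\).
If \(p\) is the left endpoint of \(\Omega\), it equals \(1\) there.
The same argument applies to the right of the center.
So the variation of \(T_J\) is at most the number of endpoints of \(J\) in \(\Omega\).
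\end{proof}

\begin{lem}\label{lem_derivative}
Let \(\rho\) be \(1\)-Lipschitz with \(\rho_J\leq\rho\leq\delta\).
Then almost everywhere in \(\Omega\)
\[|(\A_\rho\ind J)'|\leq|T_J'|.\]
\end{lem}

\begin{proof}
On \(\{\rho=\rho_J\}\) the two locally Lipschitz functions agree, so their derivatives agree almost everywhere on this set.

On the open set \(\{\rho>\rho_J\}\) we have \(\rho_J<\delta\), which means \(\rho_J(x)=\max\{x-p,q-x\}\).
There both averaging intervals contain \(J\), and \(|\rho_J'|=1\) except at the center of \(J\).
Thus almost everywhere on this set
\[|(\A_\rho\ind J)'|=\frac{|J||\rho'|}{2\rho^2}\leq\frac{|J|}{2\rho_J^2}=|T_J'|.\qedhere\]
\end{proof}

Now let \(f=\sum_kh_k\ind{J_k}\) be as in Proposition~\ref{pro_step} and let \(S\) be the set of endpoints of the \(J_k\).
Denote by \(\mathcal I\) the finite set of intervals \((x-s,x+s)\) with \(x\in\Omega\), \(0<s\leq\delta(x)\) and both endpoints in \(S\).
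The next lemma takes the place of the description of local maxima in \cite[Section~3]{HKS}.

\begin{lem}\label{lem_components}
Let \(U\) be a component of \(\{\M_\delta f>\lambda\}\).
Then \(U\) contains a point where \(\A_\delta f>\lambda\), or it contains the center of an interval \(I\in\mathcal I\) with \(\int_If>\lambda|I|\).
\end{lem}

\begin{proof}
Let \(G\) be a primitive of \(f-\lambda\).
It is affine on each component of \(\Omega\setminus S\).
Take an interval \((a,b)\) with center in \(U\) such that \(G(b)>G(a)\) and
\begin{equation}\label{eq_admissible}
\frac{b-a}2\leq\delta\Bigl(\frac{a+b}2\Bigr).
\end{equation}
Keep \(b\) fixed and move \(a\) with unit speed in a direction in which \(G\) does not increase.
Stop as soon as \(a\in S\) or equality holds in \eqref{eq_admissible}, which may be immediately.
If the inequality is still strict, keep \(a\) fixed and move \(b\) in a direction in which \(G\) does not decrease, until \(b\in S\) or equality holds in \eqref{eq_admissible}.

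During this procedure \(G(b)-G(a)\) does not decrease, so the length of \((a,b)\) stays bounded away from zero.
By \eqref{eq_admissible} the interval stays in the bounded set \(\Omega\).
Hence both motions stop.
The average of \(f\) over \((a,b)\) exceeds \(\lambda\) at all times, so the center moves continuously within \(\{\M_\delta f>\lambda\}\) and remains in \(U\).
The final interval satisfies \eqref{eq_admissible} with equality or belongs to \(\mathcal I\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_step}]
Define
\[\tau=\sum_kh_k|T_{J_k}'|,\qquad H=\max\Bigl\{\A_\delta f,\ \max_{I\in\mathcal I}\A_{\rho_I}(f\ind I)\Bigr\}.\]
Then \(H\) is locally Lipschitz and \(H\leq\M_\delta f\).
At the center of \(I\in\mathcal I\) we have \(\rho_I=|I|/2\), so there \(H\) is at least the average of \(f\) over \(I\).
By Lemma~\ref{lem_components}, every component of \(\{\M_\delta f>\lambda\}\) therefore meets \(\{H>\lambda\}\).

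Lemma~\ref{lem_derivative} with \(\rho=\delta\) gives \(|(\A_\delta f)'|\leq\tau\).
Let \(I\in\mathcal I\).
No point of \(S\) lies in any \(J_k\), so
\[f\ind I=\sum_{k:\,J_k\subset I}h_k\ind{J_k}.\]
For \(J_k\subset I\) we have \(\rho_{J_k}\leq\rho_I\leq\delta\), and Lemma~\ref{lem_derivative} gives \(|(\A_{\rho_I}(f\ind I))'|\leq\tau\).
Since \(H\) is a maximum of finitely many functions, \(|H'|\leq\tau\) almost everywhere.
By Lemmas~\ref{lem_comparison} and~\ref{lem_budget} we conclude
\[\var_\Omega\M_\delta f\leq\int_\Omega\tau\leq\sum_kh_k\var_\Omega\ind{J_k}.\qedhere\]
\end{proof}

\begin{rem}
The Lipschitz constant \(1\) in Theorem~\ref{theo_step} is optimal.
Ramos \cite{Ram} found the corresponding threshold for the uncentered operator.
Let \(\Omega=\R\), \(f=\ind{(0,\infty)}\) and \(0<\eta<1\).
Put \(\delta(x)=|x|(1+\eta\sin\log|x|)\) for \(x\leq-1\) and \(\delta(x)=1\) for \(x>-1\).
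This function has Lipschitz constant at most \(1+\sqrt2\eta\).
For \(x\leq-1\) we have
\[\M_\delta f(x)=\frac12\max\Bigl\{0,1-\frac{|x|}{\delta(x)}\Bigr\},\]
which oscillates infinitely often between \(0\) and \(\eta/(2+2\eta)\).
\end{rem}

\begin{rem}
For the local operator an additional local maximum can use up almost all the room in the inequality.
Let \(\Omega=(-1,1)\), \(0<\varepsilon<\frac12\) and \(E=\{x:1-\varepsilon<|x|<1\}\).
Then
\[
\M_\Omega\ind E(x)=
\begin{cases}
(\varepsilon-|x|)/(1-|x|),&|x|\leq\varepsilon/2,\\
\varepsilon/(2-2|x|),&\varepsilon/2\leq|x|\leq1-\varepsilon,\\
1,&x\in E.
\end{cases}
\]
The local maximum at \(0\) rises about \(\varepsilon/2\) above the adjacent minima, whereas
\[\var_\Omega\ind E-\var_\Omega\M_\Omega\ind E=\frac{2\varepsilon^2}{2-\varepsilon}.\]
Near \(0\) the slope has order \(1\) although the maximal function has order \(\varepsilon\).
So the gradient bound used in \cite{BW} fails for the local operator.
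\end{rem}

\section{The jumps of the optimal radius}\label{sec_jumps}

In this section we prove Theorem~\ref{theo_jumps}.
For now let \(f:\R\to\R\) be any Lipschitz function, and define \(u,\alpha,\beta\) as in \eqref{eq_alphabeta}.
Integration by parts gives
\[\alpha(x,s)=\frac12\int_{-1}^1(1-t)f'(x+st)\intd t,\qquad\beta(x,s)=\frac12\int_{-1}^1(1+t)f'(x+st)\intd t.\]
So \(|\alpha|,|\beta|\leq\|f'\|_\infty\), and we set \(\alpha(x,0)=\beta(x,0)=f'(x)\).
For \(s>0\) the function \(u\) is continuously differentiable with
\begin{equation}\label{eq_du}
\partial_xu=\frac{\alpha+\beta}2,\qquad\partial_su=\frac{\beta-\alpha}2.
\end{equation}
Define
\[W(x,\rho)=\frac12\int_0^\rho\bigl(\Phi(\beta(x,s))-\Phi(\alpha(x,s))\bigr)\intd s.\]
By dominated convergence \(W\) is continuous on \(\R\times[0,\infty)\).

The pair \((\alpha,\beta)\) solves a two-velocity system of Goldstein--Kac type, cf.\ \cite{Kac}.
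The next lemma is the usual convex entropy inequality for such a system, integrated over the region below a curve.
No bound on the slope of the curve is required.

\begin{lem}\label{lem_entropy}
Let \(\rho:[x_0,x_1]\to[0,\infty)\) be continuously differentiable.
Then, with \(\alpha\) and \(\beta\) evaluated at \((x,\rho(x))\),
\[\int_{x_0}^{x_1}\Bigl(\frac{1-\rho'}2\Phi(\alpha)+\frac{1+\rho'}2\Phi(\beta)\Bigr)\intd x\leq\int_{x_0}^{x_1}\Phi(f')\intd x+W(x_1,\rho(x_1))-W(x_0,\rho(x_0)).\]
\end{lem}

\begin{proof}
Only the convexity of \(\Phi\) is used here.
Assume first that \(f\) and \(\Phi\) are smooth.
By \eqref{eq_alphabeta} and \eqref{eq_du},
\[(\partial_s+\partial_x)\alpha=\frac{\beta-\alpha}s,\qquad(\partial_s-\partial_x)\beta=\frac{\alpha-\beta}s.\]
Therefore
\[\partial_x\bigl(\Phi(\beta)-\Phi(\alpha)\bigr)-\partial_s\bigl(\Phi(\alpha)+\Phi(\beta)\bigr)=\frac{(\Phi'(\beta)-\Phi'(\alpha))(\beta-\alpha)}s\geq0.\]
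Integrating in \(s\), we find at the point \((x,\rho)\) that
\[\partial_xW\geq\frac{\Phi(\alpha)+\Phi(\beta)}2-\Phi(f'(x)),\qquad\partial_\rho W=\frac{\Phi(\beta)-\Phi(\alpha)}2.\]
The claim follows by integrating the derivative of \(x\mapsto W(x,\rho(x))\).

In general we mollify \(f\) and \(\Phi\).
The mollifications of \(\Phi\) are convex and converge locally uniformly.
The corresponding functions \(\alpha\) and \(\beta\) are uniformly bounded.
They converge at every point with \(s>0\), and for almost every \(x\) at \(s=0\).
So all terms converge by dominated convergence.
\end{proof}

We need two facts on semialgebraic sets, see \cite[Chapters~2, 3 and~7]{vdD}.
A set defined from semialgebraic sets by a first order formula is semialgebraic.
The domain of a semialgebraic function on an interval splits into finitely many points and open intervals, on each of which the function is monotone and continuously differentiable.

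\begin{proof}[Proof of Theorem~\ref{theo_jumps}]
If \(\Omega=(P,Q)\) is bounded, extend \(f\) to \(\R\) continuously by constants.
The function \(u\) is continuous and semialgebraic on \(\R\times[0,\infty)\).
The maximal function is Lipschitz, as a supremum of uniformly Lipschitz functions.
Optimal radii exist and are locally bounded.
For \(\Omega=\R\) this follows from \(\M f>0\) and \(u(x,s)\leq\|f\|_1/(2s)\).

Hence \(r\) is semialgebraic.
It has finitely many discontinuities and finite one-sided limits, and by continuity \(r(y-)\) and \(r(y+)\) are optimal at \(y\).
We can cut \(\Omega\) at finitely many points into open intervals on each of which \(r\) and \(f\) are continuously differentiable and one of the following holds throughout.
\begin{enumerate}[label=(\alph*)]
\item We have \(r=0\). Then \(\M_\Omega f=f\) and \(\alpha=\beta=(\M_\Omega f)'\).
\item We have \(0<r(x)<\dist(x,\R\setminus\Omega)\). Then \(\partial_su=0\) at \((x,r(x))\), so by \eqref{eq_du} again \(\alpha=\beta=(\M_\Omega f)'\). This is Luiro's formula for the derivative \cite{Lui}.
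\item We have \(r(x)=x-P\). Then \(r'=1\) and \((\M_\Omega f)'=\partial_xu+\partial_su=\beta\).
\item We have \(r(x)=Q-x\). Then \(r'=-1\) and \((\M_\Omega f)'=\partial_xu-\partial_su=\alpha\).
\end{enumerate}
In every case
\[\frac{1-r'}2\Phi(\alpha)+\frac{1+r'}2\Phi(\beta)=\Phi((\M_\Omega f)').\]
Note that in case (b) this holds also where \(|r'|>1\), that is, where one of the two coefficients is negative.

Apply Lemma~\ref{lem_entropy} with \(\rho=r\) on compact subintervals that exhaust each of these intervals, and add the results.
Each cut point \(y\) contributes \(W(y,r(y-))-W(y,r(y+))\), which is the corresponding term in \eqref{eq_jumps}.
It remains to see that \(W(x,r(x))\to0\) at both ends of \(\Omega\).
For bounded \(\Omega\) this holds because \(r\to0\).
For \(\Omega=\R\) let \(f\) be supported in \([-R,R]\) and let \(|x|>R\).
Since \(\Phi\) is Lipschitz on \([-\|f'\|_\infty,\|f'\|_\infty]\), there is a constant \(C\) with
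\[|W(x,r(x))|\leq C\int_{|x|-R}^\infty\frac{2u(x,s)+f(x-s)+f(x+s)}s\intd s\leq\frac{2C\|f\|_1}{|x|-R}.\]
This proves \eqref{eq_jumps}.

Under the assumption of \ref{it_connected}, the function \(u(y,\cdot)\) is constant between \(r(y-)\) and \(r(y+)\).
So \(\alpha=\beta\) there and the sum in \eqref{eq_jumps} vanishes.

For \ref{it_monotone} take \(\Phi(t)=|t|\).
We show that every term of the sum is nonnegative.
By reflection it suffices to consider \(r_-=r(y-)<r(y+)=r_+\).
We omit the argument \(y\) and write \(t^-=\max\{-t,0\}\).
Both radii are optimal, so \(\int_{r_-}^{r_+}(\beta-\alpha)=0\) by \eqref{eq_du}, and hence
\[\frac12\int_{r_-}^{r_+}(|\beta|-|\alpha|)=\int_{r_-}^{r_+}(\beta^--\alpha^-).\]
Outside the open set \(V=\{s\in(r_-,r_+):\alpha(s)<0\}\) the last integrand is nonnegative.
Let \((s_1,s_2)\) be a component of \(V\).
We claim \(u(s_2)\leq u(s_1)\).
If \(s_1=r_-\), this holds by optimality.
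Otherwise \(\alpha(s_1)=0\) and \(\alpha(s_2)\leq0\), and the monotonicity of \(f\) gives
\[u(s_2)\leq f(y-s_2)\leq f(y-s_1)=u(s_1).\]
Consequently
\[\int_{s_1}^{s_2}(\beta^--\alpha^-)\geq\int_{s_1}^{s_2}(\alpha-\beta)=2(u(s_1)-u(s_2))\geq0.\]
Summing over the components finishes the proof.
\end{proof}

\begin{rem}
A continuous optimal radius does not rule out additional local maxima.
For \(f(x)=12+x^2-x^4\) on \(\Omega=(-2,2)\) we have \(u(x,s)=f(x)+(\frac13-2x^2)s^2-\frac15s^4\), so that
\[r(x)^2=\tfrac56\max\{0,1-6x^2\},\qquad\M_\Omega f(x)=f(x)+\tfrac5{36}\max\{0,1-6x^2\}^2.\]
Here \(r\) is continuous with unbounded derivative.
The maximal function has a strict local maximum at \(0\), where \(f\) has a local minimum.
\end{rem}

\begin{rem}
Piecewise linear interpolation does not increase the variation, and it approximates a Lipschitz function and its maximal function uniformly.
Together with the last step of the proof in Section~\ref{sec_equivalent}, this shows that it would suffice to prove \eqref{eq_conj} for elementary functions.
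What we lack is control of the sum in \eqref{eq_jumps} when the monotonicity assumption in Theorem~\ref{theo_jumps}\ref{it_monotone} fails.
\end{rem}

\section{Equivalent forms of the conjecture}\label{sec_equivalent}

The first step below uses that centered averages reproduce affine functions.
This turns one bound on the variation into a family of bounds, to which the classical description of the convex order applies.

\begin{proof}[Proof of Theorem~\ref{theo_equivalent}]
Clearly \ref{it_hks} implies \ref{it_kurka}.

Assume \ref{it_kurka}, and let \(\Omega\) and \(f\) be as in \ref{it_convex}.
For \(\kappa\in\R\) choose \(K\) such that \(g(x)=f(x)-\kappa x+K\) is nonnegative on \(\Omega\).
Then \(\M_\Omega g(x)=\M_\Omega f(x)-\kappa x+K\).
By Lemma~\ref{lem_plateau} and \ref{it_kurka} we have \(\var_\Omega\M_\Omega g\leq\var_\Omega g\).
Since \(\M_\Omega f\) is Lipschitz, this reads
\[\int_\Omega|(\M_\Omega f)'-\kappa|\leq\int_\Omega|f'-\kappa|.\]
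Also \(\int_\Omega(\M_\Omega f)'=\int_\Omega f'\), because the two functions have the same boundary values.
On a compact interval, \(\Phi\) is a uniform limit of sums of an affine function and finitely many positive multiples of functions \(|\cdot-\kappa|\).
This gives \ref{it_convex}.

Assume \ref{it_convex}.
By a theorem of F.~Riesz, a function \(g\) on an interval is locally absolutely continuous with \(\|g'\|_p\leq L\) if and only if
\[\sum_i\frac{|g(x_i)-g(x_{i-1})|^p}{(x_i-x_{i-1})^{p-1}}\leq L^p\]
for all \(x_0<\ldots<x_n\).
This condition passes to pointwise limits.
Taking \(\Phi(t)=|t|^p\), \(\Omega=(-R,R)\) and \(R\to\infty\), we obtain \ref{it_lp} for nonnegative Lipschitz functions with compact support.
For \(f\in W^{1,p}(\R)\) we approximate \(|f|\) by such functions in \(W^{1,p}(\R)\).
They converge uniformly, and so do their maximal functions.
This gives \ref{it_lp}.

Assume \ref{it_lp}.
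Letting \(p\to1\) and using Fatou's lemma, we get \eqref{eq_conj} for Lipschitz functions with compact support.
Next let \(f\geq0\) have bounded variation and compact support.
Then \(\A_\varepsilon f\) is Lipschitz and \(\var\A_\varepsilon f\leq\var f\).
The kernel of \(\A_s\A_\varepsilon\) is even, is nonincreasing on \((0,\infty)\) and has integral \(1\), so \(\M\A_\varepsilon f\leq\M f\).
On the other hand \(\A_s\A_\varepsilon f\to\A_sf\) pointwise for each \(s\) as \(\varepsilon\to0\).
Thus \(\M\A_\varepsilon f\to\M f\) pointwise, and \eqref{eq_conj} holds for \(f\).

Finally let \(f\) have bounded variation.
We may assume \(f\geq0\) and \(a=f(-\infty)\geq f(\infty)=b\).
Then \(\M f\geq(a+b)/2\) everywhere and \(\liminf_{x\to-\infty}\M f(x)\geq a\).
The function \(f_R=f\ind{[-R,R]}\) satisfies \(\var f_R\leq\var f+a+b\), and \(\M f_R\) vanishes at \(\pm\infty\).
So for all \(x_0<\ldots<x_n\),
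\[\M f_R(x_0)+\sum_{i=1}^n|\M f_R(x_i)-\M f_R(x_{i-1})|+\M f_R(x_n)\leq\var\M f_R\leq\var f+a+b.\]
Let \(R\to\infty\), so that \(\M f_R\to\M f\) pointwise.
Adding a point on the left does not decrease the sum, so we may then send \(x_0\to-\infty\) and take the supremum over the remaining points.
We obtain
\[a+\var\M f+\frac{a+b}2\leq\var f+a+b,\]
which is \ref{it_hks}.
\end{proof}

\end{document}
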